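\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\Lloc}{\mathbf{L}^1_{\rm loc}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}

\title{Global weak solutions for a model of multi-phase flow\\ with arbitrarily large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a hyperbolic model of an isothermal fluid whose phases are separated by finitely many interfaces. Global solutions were known when the total variation of the data lies below a threshold. We prove that a global weak entropic solution exists for all bounded data away from the vacuum, whatever the number and the size of the interfaces. For positive times, and off the interfaces, the solution has locally bounded variation and contains no vacuum. When there is no interface, we obtain the Glimm--Lax decay estimate for isothermal gas dynamics with data of any amplitude. The proof combines front tracking with an interior estimate that does not depend on the amount of waves leaving the interfaces.
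\end{abstract}

\section{Introduction}

The subject of this paper is the system
\begin{equation}\label{system}
v_t-u_x=0,\qquad u_t+p(v,\lambda)_x=0,\qquad \lambda_t=0,
\end{equation}
for $t>0$ and $x\in\R$, with the pressure law
\begin{equation}\label{pressure}
p(v,\lambda)=\frac{a^2(\lambda)}{v},\qquad a>0 .
\end{equation}
It is the conservative part of a model by Fan \cite{Fan} for a liquid--vapor flow in Lagrangian coordinates. The unknowns are the specific volume $v>0$, the velocity $u$ and the vapor fraction $\lambda\in[0,1]$. We prescribe
\begin{equation}\label{data}
(v,u,\lambda)(0,\cdot)=(v_o,u_o,\lambda_o),
\end{equation}
where $\lambda_o$ is piecewise constant and jumps on a finite set $\Sigma=\{x_1<\dots<x_n\}$, $n\ge0$. The lines $x=x_k$ are the \emph{interfaces}, and the components of $\R\setminus\Sigma$ are the \emph{phases}.

For $n=0$ we have the isothermal $p$-system, which Nishida \cite{Nishida} solved for all $\BV$ data. For variable $\lambda_o$, global solutions were constructed in \cite{AC,AsC} under conditions that couple the variation of $\lambda_o$ to that of the other data. The works closest to ours are those of Amadori, Baiti, Corli and Dal Santo. In \cite{ABCD} they treat one interface of any size, assuming that the variation of $(\log p_o,u_o)$ is below an explicit threshold. In \cite{ABCD2,ABCD3} they refine the threshold and treat two interfaces, in some configurations under a further stability condition. The question whether a global solution exists for all $\BV$ data is raised in \cite[Section 2]{ABCD}. One obstacle is that some Riemann solutions of \eqref{system} violate Schochet's $\BV$-stability condition \cite{Schochet}; see \cite[Appendix A]{ABCD}.

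For data that are only bounded, Glimm and Lax \cite{GL} proved that genuinely nonlinear $2\times2$ systems have solutions which become locally $\BV$ at once, provided that the oscillation is small; see also \cite{BCM} and the recent paper \cite{CFK}. For the isothermal Euler equations with large bounded data, compensated compactness gives solutions \cite{HW,LS}, but it neither bounds their variation nor excludes the vacuum.

Theorem \ref{thm:main} answers the existence question of \cite{ABCD} in the affirmative, for any $n$ and even for bounded data of infinite variation. It bounds the variation away from the interfaces, but not up to them. The main ingredients are the following:
\begin{itemize}
\item[-] a front tracking scheme in which the interfaces carry a small mass and reflected waves are released only at discrete times;
\item[-] upper bounds for the Riemann invariants, obtained by integrating entropy inequalities along backward characteristics;
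\item[-] an interior bound for the variation, which compares the spreading of rarefactions with the decrease of Nishida's functional (Proposition \ref{prop:interior});
\item[-] a proof that the phases do not detach when the masses vanish (Proposition \ref{prop:gap}).
\end{itemize}
Several tools come from earlier work. The spreading of rarefactions is the mechanism of \cite{GL}; it was studied for large solutions in \cite{BCZ}. The idea of storing waves in a composite front is adapted from \cite{ABCD,ABCD2}. The exponential entropies are those of \cite{HW,LS}, backward characteristics are used in the spirit of \cite{Dafermos}, and a gas coupled to a solid body is studied in \cite{BCG}.

The paper is organized as follows. Section \ref{sec:main} contains the statement. Sections \ref{sec:riemann} and \ref{sec:scheme} describe the waves and the scheme. Section \ref{sec:bounds} gives integral and pointwise bounds, and Section \ref{sec:inter} controls the variation. In Section \ref{sec:conv} we pass to the limit and compare the result with \cite{ABCD}.

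\section{Main Result}\label{sec:main}

From now on $\lambda=\lambda_o$, and we write
\[
a=a(\lambda_o(x)),\qquad q=\log p,\qquad E=\tfrac12u^2+a^2q .
\]
By a \emph{weak entropic solution} we mean a pair $(v,u)$, with $v>0$ a.e.\ and $v,u^2,q,p,pu\in\Lloc([0,\infty)\times\R)$, which satisfies
\[
v_t-u_x=0,\qquad u_t+p_x=0,\qquad E_t+(pu)_x\le0
\]
in the sense of distributions, with the initial data \eqref{data}. The test functions are not required to vanish on the interfaces. For $J\subset\R$ we set
\[
\mathcal N(t;J)=\sup_J\big(|\log v(t,\cdot)|+|u(t,\cdot)|\big)+\tv\big((v,u)(t,\cdot);J\big).
\]

\begin{theorem}\label{thm:main}
Assume \eqref{pressure}, let $\lambda_o$ be piecewise constant with finitely many jumps, and suppose that
\begin{equation}\label{hyp}
|\log v_o|+|u_o|\le M
\end{equation}
for some $M$. Then problem \eqref{system}, \eqref{data} has a weak entropic solution defined for all $t\ge0$, with the following properties.
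\begin{enumerate}[(i)]
\item For $0<t_0<T$ and every compact interval $J\subset\R\setminus\Sigma$, the quantity $\mathcal N(t;J)$ is bounded for $t\in[t_0,T]$. Inside the phases, the inequalities for all convex entropies hold for $t>0$.
\item If $v_o,u_o\in\BV$, then for all $d,T>0$
\[
\sup_{0\le t\le T}\mathcal N\big(t;\{\dist(x,\Sigma)\ge d\}\big)<\infty .
\]
If moreover $\Sigma=\{0\}$, then $\sup_{t>0}\mathcal N(t;\{|x|\ge d\,t\})<\infty$.
\item If $\Sigma=\emptyset$, there is $C=C(M,a)$ such that, for all $t,l>0$ and $x\in\R$,
\[
\mathcal N(t;[x,x+l])\le C\,(1+l/t).
\]
\end{enumerate}
\end{theorem}

All $\BV$ data with $v_o\ge\underline v>0$ satisfy \eqref{hyp}. Statement (iii) includes a positive lower bound for the density $1/v$, uniform in time.

\section{The Riemann problem and the composite fronts}\label{sec:riemann}

In this section we work in one phase, so that $a$ is constant. Brackets denote the right value minus the left value. As in \cite{ABCD}, a wave of strength $\eps$ and family $1$ or $3$ has the jumps
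\begin{equation}\label{jumps}
[q]=\begin{cases}-2\eps&\text{(family 1)},\\ 2\eps&\text{(family 3)},\end{cases}\qquad [u]=2a\,h(\eps),\qquad
h(\eps)=\begin{cases}\eps&\eps\ge0,\\ \sinh\eps&\eps<0.\end{cases}
\end{equation}
It is a rarefaction if $\eps>0$ and a shock if $\eps<0$. A shock between the pressures $p_-$, $p_+$ has speed $\mp\sqrt{p_-p_+}/a$. Every Riemann problem is solved by the unique pair $\eps_1,\eps_3$ with
\begin{equation}\label{RP}
\eps_3-\eps_1=[q]/2,\qquad h(\eps_1)+h(\eps_3)=[u]/(2a).
\end{equation}
The Riemann invariants are $w=q+u/a$ and $z=q-u/a$. Since $h(\eps)\le\eps$,
\begin{equation}\label{mono}
[w]\le0\ \text{ across $1$-waves},\qquad [z]\ge0\ \text{ across $3$-waves}.
\end{equation}
Besides $(E,pu)$ we use, for $0<\xi<1$, the entropy pair
\begin{equation}\label{eta}
\eta=e^{\kappa w-\kappa'z},\quad\text{with flux }\ \frac{\xi p}{a}\,\eta,\qquad \kappa=\frac{\xi}{2(1-\xi)},\quad \kappa'=\frac{\xi}{2(1+\xi)}.
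\end{equation}
This is checked from $aw_t+pw_x=0$ and $az_t-pz_x=0$. Since $\kappa>\kappa'$, the functions $\log\eta$ and $\eta$ are convex in $(v,u)$.

A \emph{front} is a discontinuity that carries a finite list of waves of one family; its jumps are the sums of the jumps \eqref{jumps}. Its \emph{net strength} is the sum of their strengths. The \emph{total strength} of a collection of waves is the sum of the absolute values of the strengths. A front with more than one wave is \emph{composite}. To \emph{resolve} it means to replace it by the solution of \eqref{RP}.

\begin{lemma}\label{lem:resolve}
Let a front of net strength at most $\delta$, $\delta>0$, carry rarefactions of total strength $R$ and shocks of strengths $-\sigma_i$, with $S=\sum\sigma_i>0$. If it is resolved into $\eps_1,\eps_3$, then the \emph{loss} $\Delta=R+S-|\eps_1|-|\eps_3|$ satisfies
\begin{equation}\label{loss}
\Delta\ge0,\qquad R\le\delta+\Delta\,\max_i\cosh\sigma_i .
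\end{equation}
\end{lemma}

The first inequality is Nishida's estimate \cite{Nishida}.

\begin{proof}
By symmetry we consider a $3$-front. Then
\begin{equation}\label{res}
\eps_3-\eps_1=R-S,\qquad h(\eps_1)+h(\eps_3)=R-\sum\sinh\sigma_i .
\end{equation}
If $\eps_1\eps_3\le0$, then $\Delta=2\min\{R,S\}$, and \eqref{loss} follows from $R\le S+\delta$. The strengths cannot both be positive, since this would give $\eps_1+\eps_3\le\eps_3-\eps_1$.

If both are negative, put $\sigma=|\eps_3|$. Then $\Delta=2(S-\sigma)$ and $R+\sinh\sigma\le\sum\sinh\sigma_i$. As $\sinh$ is superadditive on $\R_+$, we get $\sigma\le S$ and
\[
R\le\sum\big(\sinh\sigma_i-\sinh(\sigma_i\sigma/S)\big)\le(S-\sigma)\max_i\cosh\sigma_i.\qedhere
\]
\end{proof}

\section{Approximate solutions}\label{sec:scheme}

We place a mass $m\in(0,1]$ on each interface. Thus we couple the $p$-systems of the phases by
\begin{equation}\label{mass}
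u(t,x_k\pm)=u_k(t),\qquad m\dot u_k=p(t,x_k-)-p(t,x_k+),\qquad u_k(0)=0 .
\end{equation}
We take $\BV$ data $(v_o^m,u_o^m)$ that satisfy \eqref{hyp} and converge to $(v_o,u_o)$ in $\Lloc$ as $m\to0$. If $v_o,u_o\in\BV$, we leave the data unchanged.

Fix $m$. For $\nu\in\mathbb N$ we approximate these data in $\Lloc$ by step functions with finitely many jumps, keeping \eqref{hyp} and not increasing the variation. We fix a time step $\tau=\tau_\nu\to0$ and a size $\delta=\delta_\nu\le1/4$, and we set
\[
\tilde u_k(t)=\frac1m\int_0^t\big(p(t',x_k-)-p(t',x_k+)\big)\,dt'.
\]
The scheme uses \emph{restart times} $0=t^0<t^1<\cdots$.
\begin{enumerate}[(i)]
\item At time $t^j$ we put $u_k=\tilde u_k(t^j)$ and keep this value until $t^{j+1}$. On either side of $x_k$, one outgoing wave adjusts the velocity to this value. We resolve all composite fronts (for $j=0$, all jumps inside the phases). New rarefactions are split into waves of strength at most $\delta$, and each new wave gets a front of its own.
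\item Every front, whatever it carries, moves with speed $\mp\sqrt{p_-p_+}/a$.
\item When fronts meet, those of the same family merge by joining their lists, and those of different families cross with unchanged lists. A front that reaches an interface is reflected into a front of the other family with the same list; by \eqref{jumps} this preserves the value of $u$ at the interface.
\item We choose $t^{j+1}\in[t^j+\tau/2,t^j+\tau]$ so that no collision occurs at that time.
\end{enumerate}
Hence a wave keeps its strength from its creation until its front is resolved. A rarefaction is \emph{free} as long as it is alone on its front.

By (ii), two adjacent fronts of the same family approach each other only if the sum of their net strengths is negative. By induction, every composite front carries a shock and every front has net strength at most $\delta$. At a restart, the number of shocks at most doubles, apart from $2n$ new ones at the interfaces. So the number of shocks created up to time $\nu$ has a bound $N_\nu$ that is \emph{independent of $\delta$}. It also bounds the number of composite fronts resolved up to that time. We choose $\delta$ so that
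\begin{equation}\label{deltaN}
\delta_\nu N_\nu\to0,\qquad\delta_\nu\to0 .
\end{equation}

We fix $T>0$ and $K>1$ with $\Sigma\subset(1-K,K-1)$. The letters $C,c$ denote positive constants that may depend on $M,T,K,a,\Sigma$ and on quantities declared fixed. They never depend on $m$, on $\nu$ or on the variation of the data. We write $o(1)$ for quantities that vanish as $\nu\to\infty$ with $m$ fixed.

Let $L(t)$ be the total strength of all waves. It is constant between restarts. By Lemma \ref{lem:resolve}, for $j\ge1$,
\begin{equation}\label{Lbal}
L(t^j+)+\sum\Delta\le L(t^j-)+C\sum_k|u_k(t^j+)-u_k(t^j-)|,
\end{equation}
where the first sum runs over the fronts resolved at $t^j$. Moreover $L(0+)\le C(1+\tv(v_o^m,u_o^m))$, by \eqref{RP}.

Given a large $\Lambda$, let $T_\nu$ be the first restart time that exceeds $T$, or just after which $L+\sup|q|+\sup|u|>\Lambda$. During an earlier step, as long as no wave has been reflected twice, each wave crosses a given point at most twice. The states then lie in a compact set depending on $\Lambda$. For $\nu$ large the step is too short for a second reflection, and so there are finitely many collisions. Thus the scheme is defined up to $T_\nu$, and $|u_k-\tilde u_k|=o(1)$. We shall see that $T_\nu>T$ for a suitable $\Lambda$.

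\begin{lemma}\label{lem:errors}
On $[0,T_\nu]$, the total strength of all the rarefactions ever created is bounded uniformly in $\nu$. Inside the phases, the errors in the two conservation laws are measures of total mass $o(1)$. The same holds for the positive part of the production of any smooth convex entropy.
\end{lemma}

\begin{proof}
Here $O(1)$ may depend on $\Lambda$ and $m$. By \eqref{Lbal}, the sum of all losses is $O(1)$. A rarefaction either is present at $T_\nu+$ or disappears in a resolution. Hence \eqref{loss} and \eqref{deltaN} give the first claim.

A single shock causes no error and dissipates convex entropies. A free rarefaction causes an error $O(\eps^2)$ per unit time, and these errors add up to $O(\delta)$.

For a composite front put $D=R+\sinh S-\sum\sinh\sigma_i$. Its jump $[u]$ differs by $O(D)$ from that of a single wave with the same net strength, while $[q]$ and the speed are the same. So it causes an additional error $O(D)$ per unit time. The quantity $D$ is superadditive when fronts merge. When a $3$-front is resolved, let $R'$ be the total strength of the outgoing rarefactions and let $\sigma=(\eps_3)_-$. By \eqref{res}, $S\le R+R'+\sigma$ and $\sum\sinh\sigma_i\ge\sinh\sigma-R'$. Hence $D=O(R+R')$, and likewise for $1$-fronts. Composite fronts live at most for a time $\tau$, so the first claim shows that their errors add up to $O(\tau)$.
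\end{proof}

\section{Bounds independent of the total variation}\label{sec:bounds}

\begin{lemma}\label{lem:char}
Let $(\bar t,\bar x)$ be a point inside a phase that lies on no front. There is an increasing polygonal line $x=\gamma(t)$ that ends at this point, starts either at $t=0$ or on the left boundary of the phase, and has the following property. On each of its segments, one of the adjacent states satisfies
\[
w\ge w(\bar t,\bar x),\qquad e^{-\delta}\le a\dot\gamma/p\le e^{\delta}.
\]
The symmetric statement holds for $z$, with a decreasing line.
\end{lemma}

\begin{proof}
We construct $\gamma$ backward in time, with speed $p/a$ inside the constant states. Suppose that we reach a point on some front. The fronts arriving there from the past are, from left to right, some $3$-fronts and then some $1$-fronts. Let $U_0,\dots,U_i$, $i\ge0$, be the states on the left of these $1$-fronts.

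By \eqref{mono}, and since $w$ is monotone along $3$-wave curves, the maximum of $w$ over all past and future states at this point is attained at some $U_j$. If no $3$-front bounding $U_j$ has positive net strength, rule (ii) shows that the backward ray of speed $p_j/a$ lies in the closed sector of $U_j$, and we follow it. Otherwise we follow a bounding $3$-front of net strength $\eps\in(0,\delta]$; its speed is $e^{\pm\eps}p_j/a$. There are finitely many vertices, and each segment of a $1$-front is crossed at most once, so the construction ends.
\end{proof}

\begin{proposition}\label{prop:bounds}
For $\nu$ large the scheme is defined on $[0,T]$. There $L+\sup|q|+\sup|u|$ is bounded uniformly in $\nu$, and
\begin{gather}
\int_{-K}^K\big(v+u^2+|q|\big)\,dx\le C,\label{energy}\\
q+\frac{|u|}{a}\le C\log\Big(2+\frac1{\dist(x,\Sigma)}\Big),\label{point}\\
\int_0^Tp(t,x)\,dt\le C\quad(|x|\le K),\qquad m\,e^{c|u_k|}\le C.\label{pint}
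\end{gather}
\end{proposition}

\begin{proof}
We work on $[0,T_\nu]$, with $\nu$ so large that the errors of Lemma \ref{lem:errors} are less than $1$. Then the constants $C$ do not depend on $\Lambda$. Fix $d_0\le1/2$ smaller than half the distance between any two interfaces.

\emph{Step 1: the energy.} By Lemma \ref{lem:char}, $z\le C$ in the last phase and $w\le C$ in the first one. Let $\omega(x)=\min\{1,e^{K-|x|}\}$. For $x>K$ we have $-u\le a(C-q)$, hence $pu\,\omega'\le C\omega$. The same inequality holds for $x<-K$. At an interface, the jump of $pu$ is balanced by the derivative of $m\tilde u_k^2/2$, up to $o(1)$. Therefore
\[
\mathcal E(t)=\int(E+v)\,\omega\,dx+\frac m2\sum_k\tilde u_k^2
\]
satisfies $\mathcal E(t)\le C+\int_0^t\!\int|u|\,\omega$. Since $E+v\ge c(v+u^2+|q|)-C$, Gronwall's lemma bounds $\int(v+u^2+|q|)\,\omega\,dx+m\sum\tilde u_k^2$. This gives \eqref{energy}.

\emph{Step 2: a first pointwise bound.} Let $\gamma$ be as in Lemma \ref{lem:char}. If it starts at $t=0$ inside the phase, then $w(\bar t,\bar x)\le C$. Otherwise it starts on an interface $x_k$. We may assume $\bar x\le K$, because otherwise we use only the part of $\gamma$ in $x\le K$. The energy inequality with weight $\omega$, in the whole region on the right of $\gamma$, and Step 1 give
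\[
\int_\gamma(E\dot\gamma-pu)\,dt\le C .
\]
On $\gamma$ we have $E-pu/\dot\gamma\ge u^2/2+a^2q-2a|u|\ge a^2w-C$. Hence
\begin{equation}\label{crude}
w(\bar t,\bar x)\le C\Big(1+\frac1{\bar x-x_k}\Big).
\end{equation}
Symmetrically, $z$ is bounded in terms of the distance from the right end of the phase. In particular, $q+|u|/a=\max\{w,z\}\le C$ where $\dist(x,\Sigma)\ge d_0$.

\emph{Step 3: choice of $\Lambda$.} The momentum balance between $x$ and $x_k\pm d_0$ now gives the first bound in \eqref{pint}, also for the traces at $x_k\pm$. Hence the variation of $u_k$ is at most $C/m$, and $L\le L(0+)+C/m$ by \eqref{Lbal}. In each phase, $\tv\,q\le2L$ and $\tv\,u\le2a\sinh L$. By \eqref{energy}, each phase contains a point where $|q|+|u|\le C$. So $L+\sup|q|+\sup|u|$ has, just after $T_\nu$, a bound independent of $\Lambda$ and $\nu$. If $\Lambda$ exceeds this bound, then $T_\nu>T$.

\emph{Step 4: the logarithmic bound.} Let $p_\pm,a_\pm$ be the values at $x_k\pm$. By Step 2, $z\le C$ on $(x_k,x_k+d_0]$ and $w\le C$ on $[x_k-d_0,x_k)$. Thus $p_\pm\le Ce^{\pm u_k/a_\pm}$. With $c=1/\max a$ we find
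\[
m\frac d{dt}e^{c(\tilde u_k)_+}=c\,e^{c\tilde u_k}(p_--p_+)\mathbf 1_{\{\tilde u_k>0\}}
\le C-c\,p_+e^{c\tilde u_k}\mathbf 1_{\{\tilde u_k>0\}} .
\]
Since $p_+\le C$ where $\tilde u_k\le0$, this gives $m\,e^{cu_k}+\int_0^Tp_+e^{cu_k}dt\le C$. The symmetric estimate completes \eqref{pint}.

In \eqref{eta} choose $2\kappa=ca_+\le1$, so that $\xi\le1/2$. At $x_k+$ we have $\eta=e^{(\kappa-\kappa')z+cu_k}\le Ce^{cu_k}$, so the total influx of $\eta$ is bounded. Let $\bar x<x_k+d_0$ and suppose that $\gamma$ starts on $x_k$. We integrate the inequality for $\eta$ over the part of the strip $x_k<x<\bar x$ below $\gamma$. The flux through $x=\bar x$ is positive, so
\[
\int_\gamma\eta\,\Big(\dot\gamma-\frac{\xi p}{a}\Big)\,dt\le C .
\]
On $\gamma$ we have $\dot\gamma-\xi p/a\ge\dot\gamma/4$ and $\eta\ge e^{\kappa w(\bar t,\bar x)-C}$. Hence $(\bar x-x_k)\,e^{\kappa w(\bar t,\bar x)}\le C$. Together with the symmetric bound for $z$, this proves \eqref{point}.
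\end{proof}

For fixed $m$, Helly's theorem and a diagonal argument give a subsequence of $\nu$ along which the approximate solutions converge in $\Lloc$ for every $t\ge0$, and the $u_k$ converge locally uniformly. We keep to this subsequence and call the limit $U^m$. By Lemma \ref{lem:errors}, $U^m$ is a $\BV$ entropic solution in each phase, its $u_k$ are locally Lipschitz, and on the whole half-plane, with the initial data,
\begin{equation}\label{Um}
\begin{gathered}
\partial_t\int_{x_k}^xv\,dy=u-u_k,\qquad
\Big(u+m\sum_k u_k\delta_{x_k}\Big)_t+p_x=0,\\
\Big(E+\frac m2\sum_k u_k^2\delta_{x_k}\Big)_t+(pu)_x\le0 .
\end{gathered}
\end{equation}
Here $\delta_{x_k}$ is the Dirac mass. The bounds \eqref{energy}--\eqref{pint} hold for $U^m$.

We also need a lower bound for time averages of the pressure. For an interval $I$, let $jI$ be the concentric interval $j$ times as long. Let $\phi_I$ be a fixed smooth cutoff, rescaled so that $0\le\phi_I\le1$, $\phi_I=1$ on $I$, and $\phi_I$ is supported in $2I$.

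\begin{lemma}\label{lem:harnack}
Let $J$ be a fixed bounded interval in a phase. Let $(v,u)$ be a weak solution on $(0,T)\times J$ with $p\in\mathbf L^1$ and $\int_J(v+|u|)\,dx\le C$. For $\phi\in\mathbf C_c^\infty(0,T)$ put $P_\phi(x)=\int\phi\,p\,dt$. Then
\[
P_\phi'=\int\phi'u\,dt,\qquad|P_\phi'|\le C\|\phi''\|_{\mathbf L^1}.
\]
If $|I|=l\le1$ and $2I\subset(0,T)$, then $l\,P_{\phi_I}\ge e^{-C/l^2}$ on the closure of $J$.
\end{lemma}

\begin{proof}
The equations give the formula for $P_\phi'$ and $P_\phi''=-\int\phi''v\,dt$. So both $P_\phi'$ and $P_\phi''$ have $\mathbf L^1(J)$ norm at most $C\|\phi''\|_{\mathbf L^1}$, which bounds $P'_\phi$. For $\phi=\phi_I$, the Cauchy--Schwarz inequality gives
\[
a^2l^2\le P_\phi(y)\int\phi\,v(t,y)\,dt\le\Big(P_\phi(x)+\frac Cl|y-x|\Big)\int\phi\,v(t,y)\,dt .
\]
We divide by the first factor and integrate over $y\in J$. This yields
\[
l^3\log\Big(1+\frac{c}{lP_\phi(x)}\Big)\le Cl.\qedhere
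\]
\end{proof}

Fix $x_0\in(-K,K)\setminus\Sigma$ and $t_0\in(0,T)$. For the approximate solutions, the momentum balance and \eqref{energy} show that $\int\phi\,p(t,x_0)\,dt$ differs from its mean over $(x_0,x_0+r)$ by at most $C\sqrt r+o(1)$. So it converges to the value $P_\phi(x_0)$ of $U^m$. By Lemma \ref{lem:harnack} there is $\beta>0$, independent of $m$, such that for $\nu$ large
\begin{equation}\label{beta}
\int_0^{t_0}p(t,x_0)\,dt\ge\beta .
\end{equation}

\section{Interactions and control of the variations}\label{sec:inter}

We fix an interval $J=[x_0-d,x_0+d]\subset(-K,K)\setminus\Sigma$, with $d\le1$. By rescaling $x,u,v$ we may assume $a=1$. On $[0,T]\times J$ we have $q+|u|\le C$, and so $p\le P$ for a constant $P$ independent of $m$. We denote by $s=\sqrt{p_-p_+}\le P$ the absolute speed of a front. For $\OO\subset[0,T]\times J$ we define
\[
W(\OO)=\sum_{\text{waves}}|\eps|\int\sqrt s\,dt ,
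\]
where the integral is taken over the times at which the wave lies in $\OO$. We write $W^+(\OO)$ for the contribution of the rarefactions while they are free.

\subsection{Spreading of the rarefactions}

Consider a rectangle of width $b\le1$ and height at most $b/P$. Let $\T$ be the trapezoid with the same top and height, whose lateral sides move inward with speed $P$. Let $\T^*$ be obtained by widening $\T$ by $b$ on each side, and assume $\T^*\subset[0,T]\times J$. No front enters these trapezoids through the lateral sides. Let $L_\T$ be the total strength of the waves on the base of $\T^*$, and let $\Delta_\T$ be the sum of the losses in $\T$.

\begin{lemma}\label{lem:local}
For fixed $b$ and $\nu$ large,
\[
W^+(\T)\le Cb^{3/4}\Big(1+L_\T+(L_\T+b^{-1/2})\,\Delta_\T\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the amount of rarefactions.} By Lemma \ref{lem:resolve}, every time section of $\T^*$ has total strength at most $L_\T$. Consider a shock of strength $-\sigma$ at $(t,x)\in\T$. By \eqref{energy} there are $x'\in(x-b,x)$ and $x''\in(x,x+b)$ at which $|u|\le Cb^{-1/2}$. Since $u(t,x'')-u(t,x')=2\sum h(\eps)$, we get $\sinh\sigma\le L_\T+Cb^{-1/2}$.

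A rarefaction that is in $\T$ at some time either leaves $\T$ or disappears in a resolution in $\T$. The waves that leave have total strength at most $L_\T$. Hence, by \eqref{loss} and \eqref{deltaN}, the strengths $\eps_\alpha$ of all these rarefactions satisfy
\begin{equation}\label{amount}
\sum_\alpha\eps_\alpha\le1+L_\T+C(L_\T+b^{-1/2})\,\Delta_\T .
\end{equation}

\emph{Step 2: an exact identity.} Let $\alpha'$ and $\alpha$, with $\alpha'$ on the left, be free $3$-rarefactions with no $3$-front between them. Let $p_0,\dots,p_j$ be the pressures between them, separated by $1$-fronts, and let $G=\int\sqrt v\,dx$ over this gap. The speeds of $\alpha'$ and $\alpha$ are $p_0e^{-\eps_{\alpha'}}$ and $s_\alpha=p_je^{\eps_\alpha}$. By rule (ii), the $1$-fronts contribute to $\dot G$ the telescopic sum
\[
-\sum_{i=1}^j\sqrt{p_{i-1}p_i}\,\big(p_{i-1}^{-1/2}-p_i^{-1/2}\big)=\sqrt{p_0}-\sqrt{p_j}.
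\]
Therefore, whatever these fronts are,
\begin{equation}\label{spread}
\dot G=\sqrt{p_j}\,(e^{\eps_\alpha}-1)+\sqrt{p_0}\,(1-e^{-\eps_{\alpha'}})\ge\eps_\alpha\sqrt{s_\alpha}.
\end{equation}

\emph{Step 3: summation.} We group the free $3$-rarefactions in $\T$ into \emph{runs}. On the base, a run is a maximal string of free rarefactions that are consecutive among the $3$-fronts; there are at most $N_\nu+1$ runs. Each rarefaction fan created later is a new run. A run is split, once and for all, when a $3$-wave is created between two of its members. Otherwise a run can only lose members at its ends, by a collision or by an exit from $\T$. So there are never more than $3N_\nu+1$ runs.

Let $A_\alpha(t)$ be the integral of $\sqrt{s_\alpha}$ over the time that $\alpha$ has spent free in $\T$ up to $t$. If $\alpha$ is not the leftmost member of its run at time $t$, then \eqref{spread} has held during all that time. The gap on its left thus has $G\ge\eps_\alpha A_\alpha(t)$. These gaps are disjoint, and the leftmost members have total strength at most $(3N_\nu+1)\delta=o(1)$. Summing over the waves that are free in $\T$ at time $t$ and using \eqref{energy}, we get
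\[
\sum\eps_\alpha A_\alpha(t)\le\int_{\T\cap\{t\}}\sqrt v\,dx+o(1)\le C\sqrt b .
\]
The same holds for the first family. Since $\dot A_\alpha\le\sqrt P$, an integration in time shows that the final values satisfy $\sum\eps_\alpha A_\alpha^2\le Cb^{3/2}$. As $W^+(\T)=\sum\eps_\alpha A_\alpha$, the lemma follows from \eqref{amount} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The interior estimate}

Let $\varrho(t)$ be the sum of the absolute errors in the momentum equation on the fronts in $J$. By Lemma \ref{lem:errors}, $\int_0^T\varrho\,dt=o(1)$. The function
\[
\Pi(t,x)=\int_{x_0}^xu(t,y)\,dy-\int_0^tp(t',x_0)\,dt'
\]
satisfies $\Pi_x=u$ and $|\Pi_t+p|\le\varrho$. We localize by one of the following functions, where $\beta$ is as in \eqref{beta}:
\[
\begin{array}{lll}
\text{(A)}&f=|x-x_0|,&r_0=d;\\[1mm]
\text{(B)}&f=|x-x_0|+(\Pi+\beta)_+,\quad&r_0=\min\{d,\ \beta/(1+\|u(0,\cdot)\|_\infty)\}.
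\end{array}
\]
In both cases
\begin{equation}\label{f}
|f_t|\le P+\varrho,\qquad|f(t,x)-f(t,y)|\le C|x-y|^{1/2},\qquad|\dot f|\le C\sqrt s+\varrho ,
\end{equation}
where $\dot f$ is the derivative along a front. The second bound follows from \eqref{energy}. For the third, we use the side of the front with the lower pressure. There $s^2/P\le p\le s$ and $|u|\le C-\log p$, so that
\[
|\dot\Pi|\le p+s|u|+\varrho\le Cs\big(1+\log(P/s)\big)+\varrho\le C\sqrt s+\varrho .
\]
Put $\OO_r=\{f<r\}\subset[0,T]\times J$ and $W(r)=W(\OO_r)$. Let $L_0$ be the total strength of the waves in $\OO_{r_0}$ at time $0+$. In case (B), $\OO_{r_0}$ does not meet $t=0$, so $L_0=0$. Moreover, by \eqref{beta} and \eqref{f}, in that case
\begin{equation}\label{contains}
\OO_{r_0/4}\supset[t_0,T]\times[x_0-c,x_0+c].
\end{equation}

\begin{proposition}\label{prop:interior}
For $\nu$ large, $W(r_0/2)\le C(1+L_0)$. At every time, the waves in $\OO_{r_0/4}$ have total strength at most $C(1+L_0)$.
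\end{proposition}

\begin{proof}
Let $r,\rho>0$ with $r+3\rho\le r_0$. In Steps 1--3, $C$ does not depend on $r$ and $\rho$.

\emph{Step 1: Nishida's functional with a cutoff.} Let $\psi$ be the piecewise linear function of $f$ that equals $1$ on $\OO_{r+2\rho}$ and $0$ outside $\OO_{r+3\rho}$. The sum $\sum\psi|\eps|$ over all waves drops by $\psi\Delta$ at a resolution. At other times its derivative is controlled by \eqref{f}, and the term with $\varrho$ contributes $o(1)$. Hence the total strength in $\OO_{r+2\rho}$ at any time, and the sum of all losses in $\OO_{r+2\rho}$, are both at most
\begin{equation}\label{B}
B=1+L_0+C\rho^{-1}W(r+3\rho).
\end{equation}

\emph{Step 2: the rarefactions.} Cover $\OO_{r+\rho}$ by those rectangles of a grid of size $(b/P)\times b$ that meet it; the last row is cut at $t=T$. By \eqref{f}, if $b\le c\rho^2$ and $\nu$ is large, the corresponding trapezoids $\T^*$ lie in $\OO_{r+2\rho}$. There are at most $Cb^{-2}$ of them, in at most $C/b$ rows, with bounded overlap. So Step 1 gives
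\[
\sum_\T L_\T\le CB/b,\qquad\sum_\T\Delta_\T\le CB .
\]
By Lemma \ref{lem:local} and the Cauchy--Schwarz and Young inequalities,
\begin{align}
W^+(\OO_{r+\rho})&\le Cb^{3/4}\Big(b^{-2}B^{1/2}+\big(B/b+b^{-5/2}\big)^{1/2}B^{1/2}\Big)\nonumber\\
&\le C\big(b^{1/4}B+b^{-3}\big).\label{Wplus}
\end{align}

\emph{Step 3: the shocks.} The measure $\partial_t\sqrt v$ is carried by the fronts. On a front of net strength $\eps$, its density per unit time is $2\sqrt s\,\sinh(\eps/2)$. Let now $\psi$ be the cutoff equal to $1$ on $\OO_r$ and to $0$ outside $\OO_{r+\rho}$. By \eqref{energy} and \eqref{f},
\[
\sum_{\text{fronts}}\int2\psi\sqrt s\,\sinh(\eps/2)\,dt=\Big[\int\psi\sqrt v\,dx\Big]_0^T-\iint\psi_t\sqrt v\ \ge-C/\rho .
\]
We have $2\sinh(\eps/2)\le\eps$ for $\eps\le0$ and $2\sinh(\eps/2)\le2\eps$ for $0\le\eps\le\delta$. A composite front has total strength at most $|\eps|+2R$, and $\eps\le R$. Each rarefaction spends at most a time $\tau$ in composite fronts, so by Lemma \ref{lem:errors} the terms with $R$ contribute $o(1)$. It follows that
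\begin{equation}\label{Wall}
W(r)\le3W^+(\OO_{r+\rho})+C/\rho .
\end{equation}

\emph{Step 4: iteration.} Take $b=c\rho^4$ with $c$ small. Then \eqref{B}, \eqref{Wplus} and \eqref{Wall} give
\[
W(r)\le2^{-13}\,W(r+3\rho)+C\big(L_0+\rho^{-12}\big).
\]
We apply this $j$ times, starting from $r=r_0/2$, with $\rho=2^{-i}r_0/12$ for $i=0,\dots,j-1$. We obtain
\[
W(r_0/2)\le2^{-13j}\,W(r_0)+C(1+L_0),
\]
with $C$ independent of $j$. By Proposition \ref{prop:bounds}, $W(r_0)$ has a bound that depends on $m$ but not on $\nu$. We choose $j=j(m)$ so that the first term is at most $1$, and then take $\nu$ large enough for these finitely many steps. This proves the first claim. The second follows from Step 1 with $r=\rho=r_0/8$.
\end{proof}

On an interval where the total strength is bounded, so are $\tv\,q$ and $\tv\,u$, and by \eqref{energy} so are $|q|$ and $|u|$. Thus case (B), \eqref{contains} and a finite covering show that the solutions $U^m$ satisfy, uniformly in $m$,
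\begin{equation}\label{int1}
\mathcal N(t;J)\le C\qquad\text{for }t\in[t_0,T],
\end{equation}
for every fixed compact interval $J\subset\R\setminus\Sigma$.

If the data are $\BV$, we repeat Step 1 with a cutoff $\psi(x)$ that vanishes for $\dist(x,\Sigma)\le d/2$ and equals $1$ for $\dist(x,\Sigma)\ge d$, where $d<d_0$. On the support of $\psi'$ we bound $W$ by case (A). We obtain
\begin{equation}\label{int2}
\mathcal N\big(t;\{\dist(x,\Sigma)\ge d\}\big)\le C'\qquad\text{for }t\in[0,T],
\end{equation}
where $C'$ also depends on $\tv(v_o,u_o)$, but not on $m$.

\section{The convergence and consistency of the algorithm}\label{sec:conv}

By \eqref{int1}, the equations and Helly's theorem, along a sequence $m\to0$ the solutions $U^m$ converge to some $(v,u)$ in $\Lloc(\R\setminus\Sigma)$, for every $t>0$. Passing to a subsequence, they also converge a.e. The limit satisfies \eqref{energy}, \eqref{point}, the first bound in \eqref{pint}, and \eqref{int1}; for $\BV$ data it satisfies \eqref{int2}. For $t>0$ it is an entropic solution inside each phase.

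Away from $\Sigma$, the functions $p$ and $pu$ are bounded by \eqref{point}. With \eqref{energy}, this shows that a time layer $t<t_0$ contributes $O(t_0)$ to the weak formulations there. Near an interface, which we place at $x=0$, \eqref{point} gives
\[
|u|+|q|\le C\big(\log(1/|x|)+\log_+v\big),\qquad p|u|\le C\big(1+p\log(1/|x|)\big).
\]
Hence, by \eqref{energy} and \eqref{pint}, uniformly in $m$,
\begin{equation}\label{equi}
\int_0^T\!\!\int_{|x|<d}\big(u^2+|q|+p+p|u|\big)\,dx\,dt\le C\sqrt d .
\end{equation}
Moreover $m(|u_k|+u_k^2)\to0$ by \eqref{pint}. So \eqref{Um} yields the momentum equation and the energy inequality on the whole half-plane, with the initial data. It remains to prove $v_t=u_x$ across the interfaces, where $v$ might concentrate.

\subsection{No gap opens at the interfaces}

We work in $|x|<d_0$, near the interface $x_k=0$. The position of the fluid particles,
\[
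X^m(t,x)=\int_0^tu_k\,dt'+\int_0^xv^m\,dy,
\]
satisfies $X^m_t=u^m$ and $X^m_x=v^m$. It is uniformly bounded by \eqref{energy}. It converges a.e.\ to a bounded function $X$, continuous for $t>0$ and $x\ne0$, with
\[
X_t=u,\qquad X_x=v+V(t)\,\delta_0,\qquad V(t)=X(t,0+)-X(t,0-)\ge0 .
\]
For $g\in\mathbf C^1$, we test the momentum equation in \eqref{Um} with the product of the Lipschitz function $g(X^m)$ and a smooth cutoff. We let $m\to0$, using \eqref{equi} and \eqref{pint}, and obtain across $x=0$
\begin{equation}\label{virial}
\big(u\,g(X)\big)_t+\big(p\,g(X)\big)_x=g'(X)\,(u^2+a^2).
\end{equation}

We apply Lemma \ref{lem:harnack} on both sides of $x=0$. By the momentum equation, $P_\phi$ is continuous at $0$. The map $\phi\mapsto P_\phi(0)$ is a nonnegative measure $\pi$ on $(0,T)$, finite by \eqref{pint}; it is the pressure on the interface. For $|I|=l\le1$ and $2I\subset(0,T)$,
\begin{equation}\label{pi}
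l\,\pi(2I)\ge e^{-C/l^2}.
\end{equation}
In particular $\pi$ charges every open interval.

\begin{lemma}\label{lem:kinetic}
Let $4I\Subset(0,T)$, with $l=|I|$ small, and put $d=l\,\pi(4I)$. Then
\[
\int_{-d}^du^2\,dx\le Cd/l^2\qquad\text{for a.e. }t\in2I .
\]
\end{lemma}

\begin{proof}
For $l$ small we have $4d<d_0$, and $l^2\log(1/d)\le C$ by \eqref{pi}. We measure time in units of $l$ from the center of $I$, and space in units of $d$. We set
\[
\hat u=lu,\qquad\hat p=l^2p/d,\qquad\hat q=l^2a^2q,\qquad\hat E=\hat u^2/2+\hat q .
\]
In the new variables $X_t=\hat u$, $\hat u_t+\hat p_x=0$ and $\hat E_t+(\hat p\hat u)_x\le0$.

On $Q=(-\frac74,\frac74)\times(-4,4)$ the following bounds hold. By Lemma \ref{lem:harnack} and the choice of $d$, $\int\hat p\,dt\le C$ for a.e.\ $x$. By \eqref{point}, $\hat q\le C(1+|\log|x||)$. By \eqref{energy} and Jensen's inequality, $\int\hat q_-\,dx\le Cl^2\log(C/d)\le C$. Hence $\int|\hat q|\,dx\le C$. Finally, \eqref{virial} with $g(X)=X$ gives, for any fixed cutoff $\psi\ge0$ in $Q$,
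\[
\iint\psi\,\hat u^2\le\iint\big(\tfrac12\psi_{tt}X^2-\psi_x\hat pX\big)\le C .
\]
So $\hat E$ is bounded in $\Lloc(Q)$.

On each component of $Q\cap\{|x|>1/2\}$ take a potential $\Pi$ with $\Pi_x=\hat u$ and $\Pi_t=-\hat p$. It is Lipschitz by \eqref{int1}. Its oscillation in $t$ is at most $C$. For a fixed test function $\phi(t)$ of integral one, $\partial_x\int\phi\,\Pi\,dt=-\int\phi'X\,dt$ is bounded too. After subtracting constants we may therefore assume $|\Pi|\le A-1$, with $A\le C$.

Let $\psi$ be a cutoff in $Q$, of product form, equal to $1$ on $[-1,1]\times[-2,2]$. Let $\zeta(x)\in[0,1]$ be smooth, with $\zeta=0$ for $|x|\le1$ and $\zeta=1$ for $|x|\ge2$. Then $\Theta=\psi^2(A-\zeta^2\Pi)\ge\psi^2$ is an admissible test function. Since $\zeta=1$ where $\psi_x\ne0$, on the support of $\psi$ we have
\[
\hat E\,\Theta_t+\hat p\hat u\,\Theta_x\le C|\hat E|+\psi^2\zeta^2\hat p\,\big(\hat q-\tfrac12\hat u^2\big)+C\psi\zeta\hat p\,|\hat u|\le C\big(|\hat E|+\hat p\big).
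\]
The energy inequality now gives $\int\hat E\,\Theta\,dx\le C$ for a.e.\ $t$. Since $\int|\hat q|\,dx\le C$, we conclude that $\int_{-1}^1\hat u^2\,dx\le C$ for a.e.\ $|t|<1$.
\end{proof}

\begin{proposition}\label{prop:gap}
$V(t)=0$ for a.e.\ $t$.
\end{proposition}

\begin{proof}
Otherwise there are $y_1<y_2$ such that
\[
Z=\{t\in(0,T):\ X(t,0-)\le y_1,\ X(t,0+)\ge y_2\}
\]
has positive measure. We claim that, if $\theta$ and $l=|I|$ are small and $4I\Subset(0,T)$, then
\begin{equation}\label{claim}
|2I\setminus Z|\le\theta l\quad\Longrightarrow\quad\pi(I)\le C\theta\,\pi(4I),
\end{equation}
with $C$ independent of $\theta$ and $I$.

Let $d$ be as in Lemma \ref{lem:kinetic}. By that lemma, the mean of $X(t,\cdot)$ over $(0,d)$ is Lipschitz on $2I$ with constant $C/l$. This mean is at least $y_2$ on $Z$, and every $t\in2I$ lies within $\theta l$ of $Z\cap2I$. As $X$ is increasing in $x$, we get $X\ge y_2-C\theta$ for $t\in2I$ and $x\ge d$. Likewise $X\le y_1+C\theta$ for $x\le-d$.

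Choose $g$ smooth, equal to $-1$ on the left of the middle third of $[y_1,y_2]$ and to $1$ on its right. For $\theta$ small and $t\in2I$, both $g(X)-\sgn\,x$ and $g'(X)$ vanish unless $|x|<d$ and $t\notin Z$. Let $\phi=\phi_I$, and let $\chi(x)$ be a cutoff in $(-d_0,d_0)$ equal to $1$ on $[-d,d]$. From $P_\phi'=\int\phi'u\,dt$ we have
\[
\iint(u\phi'\chi+p\phi\chi')\,\sgn\,x=-2P_\phi(0).
\]
We subtract this from \eqref{virial} tested with $\phi\chi$. By Lemma \ref{lem:kinetic},
\[
2P_\phi(0)=\int_{2I\setminus Z}\int_{-d}^d\Big(\phi'u\,\big(g(X)-\sgn\,x\big)+\phi\,g'(X)(u^2+a^2)\Big)\,dx\,dt\le C\theta l\,\frac d{l^2}.
\]
Since $\pi(I)\le P_\phi(0)$ and $d/l=\pi(4I)$, this proves \eqref{claim}.

By Lebesgue's density theorem there is $r_1>0$ such that the points $t\in Z$ with
\[
|(t-r,t+r)\setminus Z|\le\theta r/10\qquad\text{for all }r\le r_1
\]
form a set of positive measure. Take two such points $t_1<t_2$, very close to each other, and let $H=(t_1,t_2)$. Divide each half of $H$ dyadically toward its endpoint, and divide each piece into four equal parts. We obtain a Whitney covering of $H$ by intervals $I_j$. The intervals $4I_j$ lie in $H$, have bounded overlap, and lie within $10|I_j|$ of $t_1$ or $t_2$. So \eqref{claim} applies to each $I_j$, and
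\[
\pi(H)\le\sum_j\pi(I_j)\le C\theta\sum_j\pi(4I_j)\le C\theta\,\pi(H).
\]
For $\theta$ small this gives $\pi(H)=0$, which contradicts \eqref{pi}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and a comparison}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:gap}, near each interface $X_x=v$ in the sense of distributions. Moreover $X(t,x)=\int_{x_k}^xv_o\,dy+\int_0^tu\,dt'$. Hence $v_t=u_x$ holds across the interface, with the initial datum $v_o$. Thus $(v,u)$ is a weak entropic solution. Statement (i) and the first part of (ii) follow from \eqref{int1} and \eqref{int2}.

Assume now that $\Sigma=\{0\}$ or $\Sigma=\emptyset$, and fix $\bar t>0$. The change of variables $(t,x)\mapsto(t,x)/\bar t$ turns our approximate solutions into approximate solutions of the same kind, with mass $m/\bar t$ and time step $\tau/\bar t$. It preserves \eqref{deltaN}, the bound $M$ and the variation of the data. So for $m\le\bar t$ all the estimates apply to the rescaled solutions, with constants independent of $\bar t$.

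Estimate \eqref{int2} at time $1$ then gives the second part of (ii). If $\Sigma=\emptyset$ we may also translate in $x$. Then \eqref{int1} at time $1$ gives $\mathcal N(\bar t;[x,x+\bar t])\le C(M,a)$ for all $x$, which implies (iii).
\end{proof}

Theorem 2.1 of \cite{ABCD} treats $\Sigma=\{0\}$ under a condition of the form
\[
\tv(\log p_o)+\frac{\tv(u_o)}{\min\{a_\ell,a_r\}}<\mathcal K(|\delta_2|),
\]
where $a_\ell,a_r$ are the two values of $a$, $\delta_2$ is the strength of the interface, and $\mathcal K$ is finite for $\delta_2\ne0$. Theorem \ref{thm:main} shows that existence requires neither this condition nor the conditions of \cite{ABCD2,ABCD3}.

Under their hypotheses, those papers prove more at the interfaces: the variation on the whole line is bounded uniformly in time. We have not proved such a bound for arbitrary $\BV$ data, and we make no claim of uniqueness. For the solutions constructed here, a finite-time blow-up of the variation or a vacuum could occur only on an interface, and it would not prevent the solution from being continued. Whether this can actually happen remains open.

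\end{document}
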